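# On moduli spaces of sheaves on the projective plane in positive characteristic, or How the Steinberg module makes them globally F-regular

Claude

*Autonomous unpublished manuscript*

## §1. Introduction.

**1.1. The problem.** Let $k$ be an algebraically closed field of characteristic $p>0$. Let $M=M(r,c_1,c_2)$ be the moduli space of Gieseker semistable torsion free sheaves of rank $r$ on $\mathbb P^2_k$. It is a normal projective variety, singular in general.

A normal variety is *Frobenius split* if $\mathcal O\to F_*\mathcal O$ has a retraction. It is *globally F-regular* if for every effective divisor $D$ the map $\mathcal O\to F^a_*\mathcal O(D)$ has a retraction for some $a$. The second property is much stronger: it controls the singularities and the cohomology of all nef line bundles.

Mehta and Ramadas [MR] conjectured that moduli spaces of rank two parabolic bundles with fixed determinant on any curve are Frobenius split. Sun and Zhou [SZ] extended the conjecture to global F-regularity in all ranks. We consider the corresponding question on the plane: *in which characteristics is $M$ globally F-regular?*

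The following was known.

- Kumar and Thomsen [KT] split the Hilbert schemes of points of split surfaces for $p>2$.
- Peng [Pe] has recently constructed splittings of higher rank moduli spaces over Poisson surfaces, the plane included. We therefore claim no novelty for splitting alone.
- Over $\mathbb C$ the space $M$ is log Fano (see [CHW]). By [SS] it is globally F-regular once $p$ exceeds an unspecified bound depending on $(r,c_1,c_2)$.
- Hashimoto's theorem [Ha] covers the special spaces $M$ that are moduli spaces of Kronecker modules.

To our knowledge, the question was otherwise open for $r\ge2$. The rank one case suggests that a bound on $p$ is needed: $\mathrm{Hilb}^n(\mathbb P^2)$ is not globally F-regular when $p\le n$ (see 5.4). We show that no bound is needed in any higher rank.

**1.2. Method and results.**

**1.2.1. THEOREM.** *Let $r\ge2$. Every nonempty moduli space $M(r,c_1,c_2)$ on $\mathbb P^2$ is globally F-regular, in every characteristic $p>0$.*

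By [Sm] and [SS] this has the following consequences.

**1.2.2. COROLLARY.** *For $r\ge 2$ and all $p$, the space $M$ is Cohen–Macaulay and log Fano, and $H^i(M,L)=0$ for all $i>0$ and all nef line bundles $L$.*

The main step is a local statement. Let $N_n$ be the moduli space of rank $r$ torsion free sheaves with $c_2=n$, framed along a line. Put $R_n=H^0(N_n,\mathcal O)$, so that $\operatorname{Spec}R_n$ is the normal Uhlenbeck space of framed instantons.

**1.2.3. THEOREM.** *For $r\ge2$ and all $n$ and $p$, the ring $R_n$ is strongly F-regular and $N_n$ is globally F-regular.*

A general sheaf with $c_1=0$ is trivial on the sides of the toric triangle in $\mathbb P^2$, so it has a monodromy $T\in GL_r$ around this triangle. After some preparation in §2, we show in §3 that the action of $T$ on the Steinberg module is a matrix-valued Frobenius splitting. Its trace is computed by taking residues along sheaves which are singular on the triangle.

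In §4 we show that $T=1$ at any point where $R_n$ fails to be F-regular, and that for $r\geq2$ the splitting excludes such points. In §5 we pass to semistable sheaves with arbitrary $c_1$ through a tower of Grassmann bundles.

**1.3. About F-regular rings.** Let $R$ be a normal domain of finite type over $k$. It is *strongly F-regular* if $\operatorname{Spec}R$ is globally F-regular. We use the following facts from [HH] and [ST].

- The property holds at smooth points, is open and étale local, and is preserved by tensor products over $k$.
- If $R$ is Frobenius split, the radical ideal of the locus where the property fails is the test ideal. This ideal is preserved by every map $F_*R\to R$.
- A strongly F-regular ring is a direct summand of each of its finite extensions.

**1.4. About the Steinberg module.** Until 5.4 we assume $r\ge2$ and put $G=GL_r$. Let $\mathrm{St}$ be the irreducible $G$-module of highest weight $(p-1)(r-1,\dots,1,0)$. It is irreducible under $\operatorname{Lie}G$, and it is a subquotient of $\bigotimes_{j=1}^{r-1}(\Lambda^jk^r)^{\otimes(p-1)}$ (see [Ja]). Its diagonal matrix coefficient at the highest vector is $\delta^{p-1}$, where $\delta=\delta_1\cdots\delta_{r-1}$ and $\delta_j$ is the upper left $j\times j$ minor.

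Splittings built from these minors go back to Mehta and van der Kallen [MvdK], and their description through $\mathrm{St}$ to [KLT]. The idea of using $\mathrm{St}$ to carry F-regularity to a quotient is Hashimoto's [Ha].

## §2. Frobenius trace and the Steinberg module.

**2.1. The trace.** Let $z_1,\dots,z_N$ be étale coordinates on a smooth algebraic space. For a rational section $\sigma=h\,(dz_1\wedge\dots\wedge dz_N)^{1-p}$ of $\omega^{1-p}$ put
$$\tau(\sigma)=(-1)^N\,\partial_1^{p-1}\cdots\partial_N^{p-1}h .$$
This function is a $p$-th power and does not depend on the coordinates. The maps $F_*\mathcal O\to\mathcal O$ are exactly the maps $h\mapsto\tau(h\sigma)^{1/p}$ with $\sigma$ regular [BK, §1.3].

Two properties are immediate from the formula. First, $\tau$ is multiplicative on exterior products. Second, let $\mathcal D$ be a smooth divisor, $\Omega$ a generator of $\omega(\mathcal D)$, and $h$ a regular function. Then
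$$\tau(h\,\Omega^{1-p})|_{\mathcal D}=\tau\bigl(h|_{\mathcal D}\,(\operatorname{Res}_{\mathcal D}\Omega)^{1-p}\bigr).\tag{2.1}$$
We apply $\tau$ to matrices entry by entry.

**2.2. Splittings of stacks.** Let $\mathcal Y$ be a normal variety or a smooth connected algebraic stack of finite type, and let $K$ be its field of rational functions. For $q=p^a$, a *$q$-map* is an additive map $\varphi:K\to K$ with $\varphi(g^qh)=g\varphi(h)$. Given a divisor $D=\sum m_\Gamma\Gamma$, we write $\varphi\ge D$ if
$$q\operatorname{ord}_\Gamma\varphi(h)\ \ge\ \operatorname{ord}_\Gamma h+m_\Gamma-(q-1)\tag{2.2}$$
for all $h\in K$ and all prime divisors $\Gamma$.

We call $\mathcal Y$ *split along* an effective divisor $D$ if some $q$-map $\varphi\ge D$ has $\varphi(1)=1$. We call it *globally F-regular* if this holds for all effective $D$. For varieties these are the usual notions.

**2.2.1. LEMMA.**

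*(a) Both properties pass to open substacks, and are unaffected by removing a closed subset of codimension at least two.*

*(b) If a Grassmann bundle over $\mathcal Y$ is split along the preimage of $D$, then $\mathcal Y$ is split along $D$.*

*(c) If $\mathcal Y$ is split along $D_0$ and $\mathcal Y\setminus D_0$ is globally F-regular, then so is $\mathcal Y$.*

*(d) If a torus $\mathbb T$ acts on a smooth globally F-regular variety $V$, then $[V/\mathbb T]$ is globally F-regular.*

PROOF. Part (a) is clear.

(b) Let $h$ come from the base. By (2.2), $\varphi(h)$ has no pole dominating the base, so it comes from the base too. Thus $\varphi$ restricts to $K$, where it satisfies (2.2).

(c) We follow the argument of [SS] for varieties. If $\varphi\ge D_1$ and $\psi\ge D_2$, where $\psi$ is a $q$-map, then (2.2) gives $\varphi\circ\psi\ge D_2+qD_1$. Take $\varphi$ splitting $\mathcal Y$ along $D_0$, and $\psi$ splitting $\mathcal Y\setminus D_0$ along $D$.

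Let $\Gamma$ be a component of $D_0$. By Abhyankar's inequality, $\operatorname{ord}_\Gamma$ restricts on $K$ to the trivial valuation or to a multiple of a divisorial one. Its valuation ring is therefore finite over its subring of $q$-th powers, and so $q\operatorname{ord}_\Gamma\psi(h)-\operatorname{ord}_\Gamma h$ is bounded below. Hence $\psi\ge D-mD_0$ on $\mathcal Y$ for some $m\geq 1$, and $\varphi^m\circ\psi\ge D$.

(d) For invariant $D$, the maps $F^a_*\mathcal O(D)\to\mathcal O$ form the rational $\mathbb T$-module $H^0(\omega^{1-q}(-D))$. The weight zero component of a splitting is again a splitting, and it preserves invariant functions. $\Box$

**2.3. Matrix-valued splittings.** Let $G$ act on a smooth connected algebraic space $V$.

**2.3.1. LEMMA.** *If $\Sigma$ is a $G$-equivariant rational section of $\operatorname{End}(\mathrm{St})\otimes\omega_V^{1-p}$, then $\tau(\Sigma)=f\cdot\mathrm{Id}$ for an invariant function $f$.*

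PROOF. The function $\Phi=\tau(\Sigma)$ satisfies $\Phi(gv)=\mathrm{St}(g)\Phi(v)\mathrm{St}(g)^{-1}$. Differentiate at $g=1$. The left side gives zero, because the entries of $\Phi$ are $p$-th powers. So $\Phi(v)$ commutes with $\operatorname{Lie}G$, and it is a scalar by Schur's lemma. $\Box$

**2.3.2. COROLLARY.** *Suppose that $V$ is of finite type, that $\Sigma$ is regular and vanishes along an invariant divisor $D$, and that $\tau(\Sigma)=\mathrm{Id}$. Then $V$ and $[V/G]$ are split along $D$.*

PROOF. A diagonal entry $\Sigma_{11}$ gives the splitting $h\mapsto\tau(h\Sigma_{11})^{1/p}$ of $V$ along $D$. It preserves invariant functions, by 2.3.1 applied to $h\Sigma$. $\Box$

**2.4. One explicit trace.** Fix $0\le d\le r$ and $\lambda\in k^*$. For matrices $A$ of size $d\times(r-d)$ and $B$ of size $(r-d)\times d$ put
$$\mu_\lambda(A,B)=\begin{pmatrix}1&0\\B&1\end{pmatrix}\begin{pmatrix}\lambda&A\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-B&1\end{pmatrix}.$$

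**2.4.1. LEMMA.** *The trace $\tau\bigl(\mathrm{St}(\mu_\lambda)\,(dA\wedge dB)^{1-p}\bigr)$ is a nonzero constant multiple of $\mathrm{Id}$. For $\lambda=1$ it equals $\mathrm{Id}$.*

PROOF. Consider the pairs $(W,g)$, where $W\subset k^r$ is a $d$-plane and $g$ acts by $\lambda$ on $W$ and by $1$ on $k^r/W$. They form an affine bundle over the Grassmannian, modelled on its cotangent bundle. So this variety has an invariant volume form. The matrices $(A,B)$ are coordinates on an open affine space in it, and there the form is a constant multiple of $dA\wedge dB$. By 2.3.1 it suffices to find the trace of $\delta(\mu_\lambda)^{p-1}$.

We have $\delta_j(\mu_\lambda)=\det(\lambda-A_jB_j)$. Here $A_j$ is the part of $A$ in the rows $a\le j$ and the columns $b>j-d$, and $B_j$ is the part of $B$ in the transposed position. By the Cauchy–Binet formula, the top degree part of $\delta_j$ is the sum of the products of corresponding maximal minors of $A_j$ and $B_j$, up to a sign and a power of $\lambda$.

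Take a graded lexicographic order in which the entries of $A$ exceed those of $B$, and in which both $A_{ab}$ and $B_{ba}$ increase with $a-b$. The leading monomial of $\delta_j$ is then $\prod_{a+b=j+1}A_{ab}B_{ba}$. Hence the leading monomial of $\delta$ is the product of all the variables. For reasons of degree, the trace of $\delta^{p-1}$ is the $(p-1)$-st power of the leading coefficient. $\Box$

## §3. Monodromy along an anticanonical cycle.

**3.1. Sheaves framed at a point.** Let $S$ be a smooth projective rational surface. Let $\Delta=C_1+\dots+C_m\in|-K_S|$ be a cycle of $m\ge3$ smooth rational curves. Choose a coordinate $t$ on each $C_i$ so that $\infty\in C_i$ is glued to $0\in C_{i+1}$, and put $x_0=C_m\cap C_1$. Let $\eta$ be the 2-form with divisor $-\Delta$ and residue $\pm dt/t$ on $C_1$.

Fix $c\in\operatorname{Pic}S$ with $c\cdot C_i=0$ for all $i$. Let $\mathcal X_n$ parametrize torsion free sheaves $E$ of rank $r$ with $c_1=c$ and $c_2=n$, together with a basis of the fibre at $x_0$, subject to two conditions:

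- $E$ is locally free at the nodes of $\Delta$;
- $\operatorname{Hom}(E,\mathfrak m_{x_0}E)=0$.

These pairs have no automorphisms. Both $\Delta$ and $\Delta-C_i$ pass through $x_0$, so Serre duality gives
$$\operatorname{Ext}^2(E,E)=\operatorname{Ext}^2(E,E(-C_i))=0.\tag{3.1}$$
Thus $\mathcal X_n$ is a smooth algebraic space with a universal sheaf $\mathcal E$, and $[\mathcal X_n/G]$ is open in the stack of all sheaves.

Call $E$ *good* if it is trivial on every $C_i$. Transport by constant sections along $C_1,\dots,C_m$ then defines the *monodromy* $T\in G$.

The complex $R\Gamma(C_i,\mathcal E|_{C_i}(-1))$ is locally given by a square matrix. Let $J_{C_i}$ be the zero scheme of its determinant, and put $J=\sum J_{C_i}$. The complement of $J$ is the good locus. By (3.1), restriction to $C_i$ is a smooth map of moduli stacks. So good sheaves are dense, and $J$ is a divisor.

**3.2. The canonical class.**

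**3.2.1. LEMMA.** *There is an equivariant isomorphism $\omega_{\mathcal X_n}\cong\mathcal O(-rJ)$. Every minor of $T$ is a section of $\mathcal O(J)$.*

PROOF. The surface $S$ has a full exceptional collection $(E_a)$ by [Or]. So $\mathcal E$ is an iterated extension of objects $E_a\boxtimes\mathcal V_a$, where the $\mathcal V_a$ are equivariant perfect complexes. It follows that
$$\omega=\det R\operatorname{Hom}(\mathcal E,\mathcal E)=\bigotimes_a(\det\mathcal V_a)^{\chi(E,E_a)-\chi(E_a,E)}.$$
Since $c\cdot\Delta=0$, Riemann–Roch shows that the exponent is $r\,\Delta\cdot c_1(E_a)$. In the same way
$$\mathcal O(-J)=\bigotimes_i\det R\Gamma(C_i,\mathcal E|_{C_i}(-1))=\bigotimes_a(\det\mathcal V_a)^{\Delta\cdot c_1(E_a)}.$$
This proves the first claim.

For $Z\in\operatorname{End}(k^r)$, map $\bigoplus_iR\Gamma(C_i,\mathcal E|_{C_i})$ to the sum of the fibres at the nodes by
$$(f_i)\mapsto\bigl(f_1(0)-Zf_m(\infty),\ f_2(0)-f_1(\infty),\ \dots,\ f_m(0)-f_{m-1}(\infty)\bigr).$$
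The cone is locally given by a square matrix. For $Z=0$ the map is block triangular, and the determinant cuts out $J$. On the good locus, the ratio of the determinants for $Z$ and for $0$ is $\det(1-ZT)$. Its coefficients as a polynomial in $Z$ are, up to sign, the minors of $T$. $\Box$

Call an invariant generator $\Omega$ of $\omega(rJ)$ *admissible*. By 1.4 and 3.2.1, the poles of $\mathrm{St}(T)$ are bounded by $(r-1)(p-1)J$. Hence
$$\Sigma_\Omega=\mathrm{St}(T)\,\Omega^{1-p}$$
is regular and vanishes along $J$. By 2.3.1 we have $\tau(\Sigma_\Omega)=f_\Omega\cdot\mathrm{Id}$ for an invariant regular function $f_\Omega$. The aim of this section is to arrange $f_\Omega=1$.

**3.3. Adding a singular point.** Let $\mathcal P$ parametrize the triples $(E',x,H)$, where $E'\in\mathcal X_n$, the point $x\in S$ is neither a node of $\Delta$ nor a singular point of $E'$, and $H$ is a hyperplane in the fibre $E'_x$. Put $Q=E'_x/H$. The kernel $E$ of $E'\to Q$ defines a map $\mathcal P\to\mathcal X_{n+1}$.

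**3.3.1. LEMMA.** *For each admissible $\Omega$ on $\mathcal X_{n+1}$ there is an admissible $\Omega'$ on $\mathcal X_n$ such that $f_\Omega(E)=f_{\Omega'}(E')$ everywhere on $\mathcal P$.*

PROOF. *Local coordinates.* Let $t,s$ be coordinates near $x$. There $E\cong\mathcal O^{r-1}\oplus\mathfrak m_x$. The versal deformation of this module has generators $h_1,\dots,h_{r-1},g,g'$ and one relation
$$(t-t_0)\,g-(s-s_0)\,g'+\textstyle\sum_a u_ah_a=0.\tag{3.2}$$
The cokernel of $\operatorname{Ext}^1(E,E)\to\mathcal Ext^1(E,E)_x$ lies in $\operatorname{Ext}^2(E,\mathfrak m_x\otimes E)$. The dual of this space embeds in $\operatorname{Hom}(E',E'\otimes K_S)=0$. So $t_0,s_0,u_a$ are part of a system of étale coordinates on $\mathcal X_{n+1}$.

Locally $\mathcal P$ is the subspace $u=0$. On it $g=(s-s_0)h_r$ and $g'=(t-t_0)h_r$, where $h_1,\dots,h_r$ is a frame of $E'$ whose first $r-1$ vectors span $H$. This frame can be prescribed along $\mathcal P$: lift the corresponding presentation, and bring it to the form (3.2) by changes of generators which are trivial on $\mathcal P$.

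*The form $\Omega'$.* Consider the natural map
$$\mathcal Ext^1(E,E)_x\to\mathcal Ext^2(Q,E')=\operatorname{Hom}(Q,E'_x)\otimes K_{S,x}^{-1}.$$
It kills $\partial/\partial t_0$ and $\partial/\partial s_0$. Up to a common sign, it sends $\partial/\partial u_a$ to $(h_r\mapsto h_a)\otimes\partial_t\wedge\partial_s$. So the normal bundle of $\mathcal P$ is $\operatorname{Hom}(Q,H)\otimes K_S^{-1}$. The relative tangent bundle of $\mathcal P$ over $\mathcal X_n\times S$ is $\operatorname{Hom}(H,Q)$. Therefore
$$\omega_{\mathcal X_{n+1}}|_{\mathcal P}=\omega_{\mathcal X_n}\boxtimes K_S^{\,r}.$$

Restricting the sequence $0\to E\to E'\to Q\to0$ to the curves $C_i$ in the derived sense gives $J|_{\mathcal P}=J'+\{x\in\Delta\}$, where $J'$ is the corresponding divisor on $\mathcal X_n$. The fibres of $\mathcal P\to\mathcal X_n$ are projective bundles over $S$ minus a finite set, so they carry only constant functions. Hence
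$$\Omega|_{\mathcal P}=\Omega'\otimes\eta^r\tag{3.3}$$
for an admissible $\Omega'$. For the same reason $f_\Omega$ is constant on these fibres. It thus suffices to prove the equality for good $E'$ and $x\in C_1$.

*The limit of the monodromy.* Let $t$ extend the coordinate of $C_1$, and let $s$ be a local equation of $C_1$. Trivialize $E'|_{C_1}$ by the basis at $x_0$. Choose the frame $h_a$ so that on $C_1$ it consists of the columns of $\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$. Here the row $B$ of length $r-1$ gives affine coordinates for $H$.

Blow up the locus $s_0=u=0$ and work in the chart $u=s_0\xi$. Its exceptional divisor is $\mathcal D=\{s_0=0\}$. On $C_1$ the relation (3.2) becomes
$$(t-t_0)\,g+s_0\bigl(g'+\textstyle\sum\xi_ah_a\bigr)=0 .$$
So near $x$ the double dual of the family $\mathcal E|_\Delta$ is free, with basis $h_1,\dots,h_{r-1}$ and $(g'+\sum\xi_ah_a)/(t-t_0)$. It agrees with $\mathcal E|_\Delta$ outside $\{t=t_0,\ s_0=0\}$.

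Over $\mathcal D$ the last basis vector equals $h_r+\sum\xi_ah_a/(t-t_0)$. Thus over $\mathcal D$ the double dual is trivial on $C_1$, and transport from $0$ to $\infty$ is $\mu_1(A,B)$ with $A=\xi/t_0$. Triviality is an open condition. So all points near $\mathcal D$ and outside it are good, and $T$ extends regularly with
$$T|_{\mathcal D}=T'\mu_1(A,B),$$
where $T'$ is the monodromy of $E'$.

*The residue.* Write $\Omega=\gamma\,\Omega'\wedge dB\wedge dt_0\wedge ds_0\wedge du$, extending $B$ and local coordinates on $\mathcal X_n$ arbitrarily from $\mathcal P$. Near $\mathcal D$ the function $\gamma$ is invertible outside $\mathcal D$, so it is a power of $s_0$ times a unit. The restriction of this unit to $\mathcal D$ does not depend on $\xi$, because $\xi$ ranges over an affine space.

We may therefore compute it on $\xi=0$, that is, on $\mathcal P$. There (3.3) gives $\gamma=\pm(t_0s_0)^{-r}(1+O(s_0))$. Since $ds_0\wedge du=s_0^{r-1}ds_0\wedge d\xi$, the form $\Omega$ has a simple pole along $\mathcal D$, and
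$$\operatorname{Res}_{\mathcal D}\Omega=\pm\,\Omega'\wedge\frac{dt_0}{t_0}\wedge dA\wedge dB .$$
We have $\tau((dt_0/t_0)^{1-p})=1$. Now (2.1) and 2.4.1 give $f_\Omega|_{\mathcal D}=f_{\Omega'}$. $\Box$

**3.4. Modifications on a blow-up.** We recall a standard construction. Let $\pi:S'\to S$ be the blow-up of a point $x$, with exceptional curve $e$. Let $E$ be locally free at $x$, and let $W\subset E_x$ be a $d$-plane. Define $E^W\subset\pi^*E(e)$ as the sheaf of sections whose polar part along $e$ lies in $W$. Then $c_1(E^W)=\pi^*c_1(E)+de$.

**3.4.1. LEMMA.** *The map $(E,W)\mapsto E^W$ is an open embedding of the stack of such pairs into the stack of sheaves on $S'$.*

PROOF. The sheaf $E^W$ restricts to $\mathcal O(-1)^d\oplus\mathcal O^{r-d}$ on $e$. This is an open condition. Any family satisfying it has a canonical quotient of type $\mathcal O_e(-1)^d$. The kernel is trivial on $e$, so it is pulled back from $S$. This recovers $E$ and $W$. $\Box$

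**3.5. The trace does not vanish.**

**3.5.1. THEOREM.** *Suppose that one of the following holds:*

*(i) $c=0$;*

*(ii) $(S,\Delta)$ arises from another such pair by blowing up two distinct smooth points $y,y'$ of the cycle on the same component, with exceptional curves $e,e'$, and $c=d(e-e')$ with $0\le d\le r$.*

*Then every connected component of every $\mathcal X_n$ carries an admissible $\Omega$ with $\tau(\Sigma_\Omega)=\mathrm{Id}$.*

PROOF. *A reference sheaf.* We first find a sheaf $E_*$ with $f_\Omega(E_*)\ne0$ for every admissible $\Omega$. In case (i) take $\mathcal O^r$, which is an isolated point of $\mathcal X_0$.

In case (ii), modify the trivial bundle by a $d$-plane $W$ at $y$ and by an $(r-d)$-plane $W'$ at $y'$, and twist by $\mathcal O(-e')$. By 3.4.1 these sheaves form an open subset of some $\mathcal X_{n_0}$. Suppose that $W\oplus W'=k^r$. Then the sheaf is trivialized on the modified component by the sections $w\,(t-y')/(t-y)$ with $w\in W$, and by the constant sections in $W'$. So $T$ acts by $\lambda=y/y'\ne1$ on $W$ and by $1$ on $W'$.

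We obtain an open affine space of good sheaves on which $T=\mu_\lambda(A,B)$. On it every admissible form is a constant multiple of $dA\wedge dB$. By 2.4.1, any of its points serves as $E_*$.

*Comparison with the reference sheaf.* Let $U$ be a nonempty quasi-compact open subset of the given component. Choose a line bundle $L$ such that $E\otimes L$ is globally generated and $\operatorname{Hom}(E\otimes L,\mathcal O)=0$ for all $E\in U\cup\{E_*\}$. General sections give an exact sequence
$$0\to\mathcal O^{r-1}\to E\otimes L\to I_Z\otimes L'\to0 ,$$
where $L'=\mathcal O(c)\otimes L^r$ and $Z$ is a finite subscheme avoiding the nodes.

Fix $N\gg0$. Let $\mathcal H\subset\mathrm{Hilb}^N(S)$ be the open set of subschemes $Z'$ which avoid the nodes and have $H^0(I_{Z'}\otimes L')=0$. Enlarge $Z$ by general points to some $Z'\in\mathcal H$. Define $E^\sharp\subset E$ by taking the preimage of $I_{Z'}\otimes L'$. It is obtained from $E$ by repeating the operation of 3.3, and all the sheaves $E^\sharp$ lie in one space $\mathcal X_{n'}$.

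For $Z'\in\mathcal H$ we have $\operatorname{Hom}(I_{Z'}\otimes L',\mathcal O)=0$. Also $\operatorname{Ext}^2(I_{Z'}\otimes L',\mathcal O)=0$, because $-K_S$ is effective. So the groups $\operatorname{Ext}^1(I_{Z'}\otimes L',\mathcal O)$ form a vector bundle on $\mathcal H$. Its Grassmann bundle $\mathcal G$ of $(r-1)$-planes parametrizes the extensions of $I_{Z'}\otimes L'$ by $\mathcal O^{r-1}$ which have no nonzero map to $\mathcal O$. These include all the sheaves $E^\sharp\otimes L$.

Every such extension is simple. Indeed, an endomorphism preserves the subsheaf $\mathcal O^{r-1}$ generated by the global sections. After subtracting a scalar it maps into this subsheaf, and so it is zero. Twisting by $L^{-1}$, we get a map $\mathcal G\to[\mathcal X_{n'}/G]$.

The $N$-tuples of distinct points which define elements of $\mathcal H$ have a complement of codimension at least two in $S^N$. So all regular functions on $\mathcal H$, and hence on $\mathcal G$, are constant.

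Choose an admissible form on $\mathcal X_{n'}$, and descend it step by step by 3.3.1. For all $E\in U$ the resulting functions satisfy
$$f(E)=f(E^\sharp)=f(E_*^\sharp)=f(E_*)\ne0 .$$
Thus $f$ is a nonzero constant on the component. It remains to rescale the form. $\Box$

## §4. Framed sheaves.

**4.1. Matrix description.** The space $N_n$ is the quotient by $GL_n$ of the set of quadruples
$$X,Y\in\operatorname{End}(k^n),\qquad i:k^r\to k^n,\qquad j:k^n\to k^r,\qquad [X,Y]+ij=0,$$
such that $\operatorname{im}i$ generates $k^n$ under $X$ and $Y$. It is smooth and connected. The map $N_n\to\operatorname{Spec}R_n$ is projective and birational. It is an open embedding on the locus of vector bundles, which is the locus where $\ker j$ contains no nonzero subspace invariant under $X$ and $Y$. See [Na, Ch. 2, 3] and [NY]. The monad arguments given there, and the count of torus fixed points which gives connectedness, do not depend on the field.

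The sheaf attached to a quadruple is the cohomology of the monad
$$\mathcal O(-1)^n\xrightarrow{\ \alpha\ }\mathcal O^{2n+r}\xrightarrow{\ \beta\ }\mathcal O(1)^n,$$
$$\alpha=(z_0X-z_1,\ z_0Y-z_2,\ z_0j)^{t},\qquad\beta=(z_2-z_0Y,\ z_0X-z_1,\ z_0i).$$
Take $\Delta=\{z_0z_1z_2=0\}$, with $x_0$ on the framing line $z_0=0$. The sheaves singular at $(1:0:0)$ have codimension two in $N_n$, as one sees by translation. The remaining sheaves form an open subset of $\mathcal X_n$.

The monad shows that $J$ is the divisor of
$$\theta=\det X\cdot\det Y .$$
For $\theta\neq0$, the constant sections on the lines $z_2=0$ and $z_1=0$ with value $w$ at infinity are $(Y^{-1}iw,0,w)$ and $(0,-X^{-1}iw,w)$. Comparing them modulo $\operatorname{im}\alpha$ at $(1:0:0)$ gives, for a suitable orientation of $\Delta$,
$$T=1-jX^{-1}Y^{-1}i.\tag{4.1}$$

By 3.5.1(i) there is a generator $\Omega$ of $\omega_{N_n}(rJ)$ with $\tau(\Sigma_\Omega)=\mathrm{Id}$. In particular $R_n$ is Frobenius split, and $\Omega_0=\theta^r\Omega$ trivializes $\omega_{N_n}$.

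**4.2. Where F-regularity could fail.** Let $\Lambda\subset\operatorname{Spec}R_n$ be the closed set where $R_n$ is not strongly F-regular.

**4.2.1. LEMMA.** *Suppose that $R_m$ is strongly F-regular for all $m<n$. Then $T=1$ at every point of $N_n$ which lies over $\Lambda$ and has $\theta\ne0$.*

PROOF. We first use the factorization property of [BFG]. Suppose that the characteristic polynomial of $X$ is written as a product of coprime factors of positive degrees $n_1,n_2$. Then $X=X_1\oplus X_2$. The off-diagonal blocks of $Y$ are determined uniquely by the equation $[X,Y]+ij=0$, and their images lie in the $X$-span of $\operatorname{im}i$. So the generation condition holds if and only if it holds for both diagonal blocks.

Thus, after an étale base change on the space of characteristic polynomials, $\operatorname{Spec}R_n$ becomes an open subset of $\operatorname{Spec}(R_{n_1}\otimes R_{n_2})$. By 1.3, the matrix $X$ has a single eigenvalue at every point over $\Lambda$. The symmetry $(X,Y,i,j)\mapsto(Y,X,i,-j)$ shows that the same holds for $Y$.

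Next, let $P\in\operatorname{End}(k^r)$ be a projector of rank one. On the open set $\det X\neq0$ consider the Schlesinger-type transformation
$$X'=X,\qquad Y'=Y-iPjX^{-1},$$
$$i'=i(1-P)+XiP,\qquad j'=(1-P)j+PjX^{-1}.$$
It is invertible, and $[X',Y']+i'j'=[X,Y]+ij$. An $X$-invariant subspace contains $\operatorname{im}i$ if and only if it contains $\operatorname{im}i'$, and then it contains $\operatorname{im}(Y-Y')$. So the generation condition is preserved. We get an automorphism of $R_n[1/\det X]$, and it must preserve $\Lambda$.

Take a quadruple over $\Lambda$ with $\theta\ne0$. Both $Y$ and $Y'$ then have a single eigenvalue. The points of $\Lambda$ are singular, so the quadruple is not a vector bundle. Hence $\ker j$ contains a nonzero subspace invariant under $X$ and $Y$. On this subspace $Y'=Y$, so the two eigenvalues agree. By (4.1),
$$1=\frac{\det Y'}{\det Y}=1-\operatorname{tr}(PjX^{-1}Y^{-1}i)=1+\operatorname{tr}\bigl(P(T-1)\bigr).$$
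The projectors of rank one span $\operatorname{End}(k^r)$, so $T=1$. $\Box$

**4.3. Proof of Theorem 1.2.3.** We use induction on $n$, starting from $R_0=k$. Define $\varphi:F_*R_n\to R_n$ by $\varphi(h)=\tau(h\,\Omega_0^{1-p})^{1/p}$, and put
$$g=\theta^{r(p-1)}\bigl(\delta(T)^{p-1}-1\bigr).$$
By 3.2.1 we have $g\in\theta R_n$. Together with 4.2.1 this shows that $g$ vanishes on $\Lambda$. By 1.3, so does $\varphi(g)$.

On the other hand, $\tau(\delta(T)^{p-1}\Omega^{1-p})=1$. Since $r\ge2$, we have $r(p-1)\ge p$, and therefore
$$\varphi(g)=1-\varphi\bigl(\theta^{r(p-1)}\bigr)=1-\theta\,\varphi\bigl(\theta^{r(p-1)-p}\bigr).$$
So $\theta$ has no zero on $\Lambda$. But $\Lambda$ is invariant under the translations $X\mapsto X+a$, and every point can be translated to one with $\det X=0$. Hence $\Lambda=\emptyset$, and $R_n$ is strongly F-regular.

Now let $D$ be an effective divisor on $N_n$. Since $N_n\to\operatorname{Spec}R_n$ is birational, $D\le\operatorname{div}h$ for some nonzero $h\in R_n$. Choose $\psi:F^a_*R_n\to R_n$ with $\psi(h)=1$. Outside a set of codimension two in $\operatorname{Spec}R_n$, the map $\psi$ corresponds to a section $h'\Omega_0^{1-p^a}$, and $h'\in R_n$ by normality. This section is regular on $N_n$. So $\psi(h\,\cdot)$ splits $N_n$ along $D$. $\Box$

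**4.4. Forgetting the framing.**

**4.4.1. COROLLARY.** *For every Grassmannian $\mathrm{Gr}$ of subspaces of $k^r$, the stack $[(N_n\times\mathrm{Gr})/G]$ is globally F-regular.*

PROOF. Let $\mathrm{Fl}$ be the variety of full flags. We have $\omega_{\mathrm{Fl}}^{1-p}=\mathcal L^2$, where $H^0(\mathcal L)$ is the self-dual $SL_r$-module $\mathrm{St}$. The pairing $(a,b)\mapsto\tau(ab)$ on $H^0(\mathcal L)$ is nondegenerate [BK, §2.3].

Let $v$ and $w$ be the tautological sections of $\mathrm{St}\otimes\mathcal L$ and $\mathrm{St}^*\otimes\mathcal L$ on the two factors of $\mathrm{Fl}\times\mathrm{Fl}$. The zero divisor $D_0$ of $\langle w,v\rangle$ is supported on the pairs of flags which are not opposite. The section
$$\Sigma_0=\langle w,v\rangle\,v\otimes w$$
of $\operatorname{End}(\mathrm{St})\otimes\omega^{1-p}$ is equivariant and vanishes along $D_0$. Its trace is the product of the matrices of two nondegenerate pairings. By 2.3.1 it is a nonzero constant multiple of $\mathrm{Id}$.

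Apply 2.3.2 to a multiple of $\Sigma_\Omega\Sigma_0$. It shows that $[(N_n\times\mathrm{Fl}\times\mathrm{Fl})/G]$ is split along $D_0$. The complement of $D_0$ is $[N_n/\mathbb T]$, where $\mathbb T$ is the diagonal torus. By 1.2.3 and 2.2.1(c),(d), the whole stack is globally F-regular. It is a tower of Grassmann bundles over $[(N_n\times\mathrm{Gr})/G]$, so 2.2.1(b) applies. $\Box$

## §5. Semistable sheaves.

**5.1. A tower of Grassmann bundles.** After a twist we may assume $c_1=-d$ with $0\le d<r$. Let $\mathfrak M$ be a connected component of the stack of semistable sheaves. It is smooth, since $\operatorname{Hom}(E,E(-3))=0$ for semistable $E$.

**5.1.1. LEMMA.** *Fix $z\in\mathbb P^2$. Outside a subset of codimension at least two in $\mathfrak M$, the sheaf $E$ is locally free at $z$ and $\operatorname{Hom}(E,\mathfrak m_zE)=0$.*

PROOF. If either condition fails, then some Jordan–Hölder factor of $E$ is singular at $z$. For the first condition this is clear. For the second, take a nonzero map $E\to\mathfrak m_zE\subset E$. Its cokernel is an extension of Jordan–Hölder factors of $E$. It has rank less than $r$, while its fibre at $z$ has dimension at least $r$.

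So each $E$ has only finitely many bad points $z$. Since $PGL_3$ acts transitively on the plane, the bad locus for a fixed $z$ has codimension at least two. $\Box$

We remove such subsets without further mention, using 2.2.1(a).

Let $\mathbb F_1$ be the blow-up of a point $o\in\mathbb P^2$, with exceptional curve $\sigma$. Choose a line $\sigma_0$ missing $o$, a point $x\in\sigma$, and a point $y\in\sigma_0$ outside the fibre $F$ through $x$. Let $S$ be the blow-up of $\mathbb F_1$ at $x$ and $y$. Denote by $e$ the exceptional curve over $y$, and by $e'$ the strict transform of $F$.

Apply 3.4 with $d$-planes at $o$, $x$ and $y$ in turn. This gives Grassmann bundles
$$\mathfrak M_3\to\mathfrak M_2\to\mathfrak M_1\to\mathfrak M .$$
By 3.4.1, the stacks $\mathfrak M_1,\mathfrak M_2,\mathfrak M_3$ are open in the stacks of sheaves on the successive blow-ups. The first Chern classes of these sheaves are $-dF$, $-de'$ and $d(e-e')$ respectively.

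**5.2. Two splittings.** Let $\tilde\sigma$ and $\tilde\sigma_0$ be the strict transforms of $\sigma$ and $\sigma_0$. We define the divisors $J_C$ on these stacks as in 3.1.

**5.2.1. LEMMA.** *The stack $\mathfrak M_2$ is split along $J_{\tilde\sigma}$. The stack $\mathfrak M_1$ is split along $J_{F'}$ for every fibre $F'$ of $\mathbb F_1$.*

PROOF. Take two fibres $F',F''$ missing $x$ and $y$. Then
$$\Delta=\tilde\sigma+F'+\tilde\sigma_0+F''$$
is an anticanonical cycle on $S$. Put $x_0=F'\cap\tilde\sigma_0$. The disjoint $(-1)$-curves $e$ and $e'$ meet $\Delta$ at distinct smooth points lying on $\tilde\sigma_0$. So we are in case (ii) of 3.5.1.

An endomorphism of a modified sheaf is an endomorphism of the original one. By 5.1.1 we may therefore regard $\mathfrak M_3$ as an open substack of some $[\mathcal X_n/G]$. By 3.5.1 and 2.3.2 it is split along $J$.

The summand $J_{\tilde\sigma}$ of $J$ comes from $\mathfrak M_2$, and the summand $J_{F'}$ comes from $\mathfrak M_1$. So 2.2.1(b) gives both splittings. The stack $\mathfrak M_1$ does not depend on $x$ and $y$, so $F'$ can be any fibre. $\Box$

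**5.3. Proof of Theorem 1.2.1.** A point of $\mathfrak M_2\setminus J_F$ is a sheaf $E_1$ on $\mathbb F_1$ which is trivial on $F$, together with a $d$-plane
$$W\subset(E_1)_x=H^0(E_1|_F).$$
Let $E'\subset E_1(F)$ be the sheaf of sections whose polar part along $F$ lies in $W\otimes\mathcal O_F$. Then $c_1(E')=0$, and $E'$ is trivial on $F$ because $F^2=0$. The image of $E_1|_F$ in $E'|_F$ is a constant $(r-d)$-plane $W'$.

Conversely, $E_1$ is the subsheaf of sections of $E'$ with values in $W'$ along $F$. So $(E_1,W)\mapsto(E',W')$ is an equivalence, also in families.

The restriction $E'|_\sigma$ coincides with $E_1^W|_{\tilde\sigma}$. Thus outside $J_{\tilde\sigma}$ the sheaf $E'$ is trivial on $\sigma$. It is then pulled back from a sheaf on $\mathbb P^2$ which is trivial on the image of $F$. We obtain an open embedding
$$\mathfrak M_2\setminus(J_F\cup J_{\tilde\sigma})\ \hookrightarrow\ [(N_n\times\mathrm{Gr}(r-d,r))/G],\qquad n=c_2(E').$$
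The same construction applies to the whole stack of semistable sheaves, and the target is irreducible. So $\mathfrak M$ is the only component.

Now the following stacks are globally F-regular, each because of the previous one:

1. $\mathfrak M_2\setminus(J_F\cup J_{\tilde\sigma})$, by 4.4.1 and 2.2.1(a);
2. $\mathfrak M_2\setminus J_F$, by 5.2.1 and 2.2.1(c);
3. $\mathfrak M_1\setminus J_F$, by 2.2.1(b);
4. $\mathfrak M_1$, by 5.2.1 and 2.2.1(c);
5. $\mathfrak M$, by 2.2.1(b).

Finally, $M$ is a good quotient of an open subset of a Quot scheme, whose stack quotient is $\mathfrak M$ (see [La]). So the map $\rho:\mathfrak M\to M$ satisfies $\rho_*\mathcal O=\mathcal O_M$.

Let $D$ be an effective divisor on $M$. Enlarging it, we may assume that it is Cartier. Let $\varphi$ split $\mathfrak M$ along $\rho^*D$. If $h\in H^0(U,\mathcal O_M(D))$ for an open set $U\subset M$, then (2.2) shows that $\varphi(h)$ is regular on $\rho^{-1}(U)$. So $\varphi(h)\in\mathcal O_M(U)$, and $\varphi$ splits $M$ along $D$. $\Box$

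**5.4. Why rank one is different.** The hypothesis $r\ge2$ cannot be dropped. Suppose that $\mathrm{Hilb}^n(\mathbb P^2)$ is globally F-regular. Then so is its open subset $\mathrm{Hilb}^n(\mathbb A^2)$. The ring of functions $k[(\mathbb A^2)^n]^{S_n}$ of this subset is then strongly F-regular, so it is a direct summand of $k[(\mathbb A^2)^n]$.

The group $S_n$ acts freely outside a set of codimension two. Hence any retraction onto the invariants has the form $h\mapsto\sum_{\pi\in S_n}\pi(ah)$ for a polynomial $a$. Taking $h=1$ and evaluating at the origin gives $n!\,a(0)=1$. This forces $p>n$.
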